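\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{A short solution to the reducibility problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the result announced by Ko and Lee that the
Nielsen--Thurston type of an $n$-braid can be decided in time cubic in its
word length. Our running time is also polynomial in $n$. The algorithm
repeats the operation $a^{-1}b\mapsto ba^{-1}$ and then looks for an
invariant standard circle. Of the two theorems on which Ko and Lee based
their algorithm, we reprove one and disprove the other.
\end{abstract}

\maketitle

\section{Preliminaries and introduction}

Let $n\ge3$. A braid in $B_n$ is a mapping class of a disk with $n$
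punctures on an axis, and it acts on the left on isotopy classes of circles.
Our circles always enclose at least two punctures but not all of them. A
circle is \emph{standard} if it meets the axis twice. Every braid is
periodic, reducible or pseudo-Anosov \cite{T}, and no power of a
pseudo-Anosov braid preserves a circle. An $r$-braid is periodic if and only
if its $(r-1)$-st or $r$-th power is a power of the full twist.

A reducible, non-periodic braid $x$ has a nonempty \emph{canonical reduction
system} \cite{BLM}. This is an invariant family of disjoint circles, natural
under conjugation and shared by the nonzero powers of $x$. The first-return
maps on its complementary pieces are periodic or pseudo-Anosov, and no circle
preserved by a power of $x$ crosses it. A braid preserving a circle has an
\emph{inner} and an \emph{outer} braid, each defined up to conjugacy. A braid
is \emph{split} if some conjugate can be written without one of the
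generators $\sigma_i$.

We recall the Garside structure \cite{EM,E}. Write $g\preceq h$ if $g^{-1}h$
is positive. This is a lattice order, with meet $\wedge$ and join $\vee$. It
is preserved by left multiplication, and by right multiplication by powers of
the half twist $\Delta$. Let $\tau$ be conjugation by $\Delta$. The
\emph{permutation braids} are the $a$ with $1\preceq a\preceq\Delta$. For two
of them, $a\preceq b$ means that all pairs of strands crossing in $a$ cross
in $b$. The product $ab$ is \emph{weighted} if any two strands that are
adjacent at the junction and cross in $b$ also cross in $a$.

Each braid has a unique \emph{weighted form} $x=\Delta^px_1\cdots x_k$, with
$x_i\neq1,\Delta$ and each $x_ix_{i+1}$ weighted. We put $\inf x=p$,
$\sup x=p+k$ and $\ell(x)=k$. The \emph{cycling} $\mathbf c(x)$ is the
conjugate of $x$ by $\tau^p(x_1)$, and $x$ is \emph{rigid} if $k\ge1$ and
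$x_k\tau^p(x_1)$ is weighted. The set $SSS(x)$ consists of the conjugates of
$x$ with maximal infimum and minimal supremum.

A braid $w$ is uniquely $a^{-1}b$ with $a\wedge b=1$. Following
Gonz\'alez-Meneses and Marin \cite{GM}, its \emph{swap} is $\sw(w)=ba^{-1}$.
This is the conjugate of $w$ by $1\wedge w=a^{-1}$, so by induction
\begin{equation}\label{eq:swap}
\sw^t(w)=\gamma_t^{-1}w\gamma_t,\qquad
\gamma_t=1\wedge w\wedge\dots\wedge w^t .
\end{equation}

We also use Malyutin's \emph{twist number} $\omega\colon B_r\to\mathbb R$
(see \cite{M} and \cite[\S2]{FH}). It is the translation number of Nielsen's
action on a line. In this action $\Delta^2$ is the unit translation, no
generator moves a point backwards, and split braids have fixed points. The
twist number has the following properties.
\begin{enumerate}
\item[(T1)] It is a conjugacy invariant, with $\omega(g^k)=k\omega(g)$,
$\omega(\Delta^2g)=\omega(g)+1$ and $|\omega(gh)-\omega(g)-\omega(h)|\le1$.
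\item[(T2)] $\omega(g\sigma_ih)\ge\omega(gh)$, and $\omega$ vanishes on split
braids.
\item[(T3)] Its values are rational with denominator at most $r$.
\end{enumerate}

The Garside approach to reducibility began with Benardete, Guti\'errez and
Nitecki \cite{BGN}. E.-K.~Lee and S.-J.~Lee \cite{LL} showed that iterated
cycling and decycling eventually expose a standard reduction system for many
braids, including split ones. Ko and J.~W.~Lee \cite{KL} announced an
algorithm that is cubic in the length for fixed $n$. Gonz\'alez-Meneses and
Wiest \cite{GW} gave a polynomial algorithm subject to a conjecture on cyclic
sliding. Calvez \cite{C} proved that a quadratic algorithm exists for fixed
$n$, by combining \cite{GW} and \cite{BGG} with the non-explicit conjugator
bound of Masur and Minsky \cite{MM}. For general surfaces, Bell and Webb
\cite{BW} and Baroni \cite{B} obtained polynomial algorithms by computing
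distances in the curve graph. Baroni's is also polynomial in the complexity
of the surface. See \cite{MSTY} for the computation of pseudo-Anosov data.

Our main point is that $n^3$ swaps expose a reduction circle, however long
the braid is, after a suitable normalization. This gives the main result of
\cite{KL} from the facts listed above. The proof needs no summit sets, rigid
braids, conjugator bounds, train tracks or curve graphs.

Section~2 states the results and the algorithm, and Section~3 completes the
proof of the main theorem. Sections~4 and~5 deal with the two theorems that
support the algorithm in \cite{KL}. Our algorithm uses neither of them.

\section{Main theorems and an algorithm for the reducibility problem}

\subsection{Main theorems}
We write $|x|$ for the length of a word in the generators
$\sigma_i^{\pm1}$.

\begin{thm}\label{thm:main}
The algorithm below decides whether an $n$-braid $x$ is periodic, reducible
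or pseudo-Anosov in time $O(|x|^3n^9\log n)$.
\end{thm}

The next statement is \cite[Theorem~2.2]{KL}. A version of it, with a longer
proof, is \cite[Theorem~5.16]{GW}.

\begin{thm}\label{thm:rigid}
If $x$ is rigid and reducible, then for some permutation braid $t$ the braid
$t^{-1}xt$ is rigid and has an orbit of standard reduction circles.
\end{thm}

The other supporting statement, \cite[Theorem~2.1]{KL}, cannot be proved
because it is false. With $D=n(n-1)/2$, it asserts that for every
pseudo-Anosov $x$ there are positive integers $L\le2D$, $M\le D^2$ and
$N\le n!\,\ell(x)LM$ such that $\mathbf c^N(y^L)$ is rigid for all
$y\in SSS(x^M)$.

\begin{pro}\label{pro:false}
This assertion fails for the pseudo-Anosov $5$-braid
$x=\sigma_2\sigma_1^p\sigma_4^{p-2}\sigma_3^2\sigma_2$ with $p=10^6$.
\end{pro}

\subsection{Reducibility algorithm}
Collapse the boundary of the disk to a puncture $\infty$. Then
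$B_n/\langle\Delta^2\rangle$ is the group of mapping classes of a sphere with
$n+1$ punctures that fix $\infty$. If a word $y$ fixes another puncture $u$,
we may let $u$ play the part of $\infty$. This gives a braid $y_u$
representing the same mapping class of the sphere. We put $y_\infty=y$.

To write $y_u$ down, place the punctures on the equator, and after each
letter of $y$ cut the equator at the current position of $u$. A letter that
does not move $u$ becomes some $\sigma_i^{\pm1}$. A letter that exchanges $u$
with a neighbour carries the neighbour from one end of the axis to the other.
It becomes $(\sigma_1\cdots\sigma_{n-1})^{\pm1}$ or
$(\sigma_{n-1}\cdots\sigma_1)^{\pm1}$, as in \cite{C}. Thus $y_u$ is a
product of $|y|$ permutation braids and their inverses.

\medskip
\noindent Input: a word $x$ in the generators of $B_n$.\\
Output: the dynamical type of $x$.
\begin{enumerate}
\item If $x^{n-1}$ or $x^n$ is a power of $\Delta^2$, answer ``periodic''.
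\item Otherwise, for each $1\le N\le n$, each puncture $u$ fixed by $x^N$
(including $\infty$), and each integer $j$ with $|j|\le n|x|$, compute
\[
\sw^{n^3}\bigl(\Delta^{-2j}(x^N)_u\bigr).
\]
If one of these braids preserves a standard circle, answer ``reducible''.
\item Otherwise answer ``pseudo-Anosov''.
\end{enumerate}

If Step (2) succeeds, then a power of $x$ preserves a circle, so the answer
is correct. Section~3 shows that Step (2) succeeds for every reducible,
non-periodic braid.

Step (2) treats $O(n^3|x|)$ braids. Each lies between $\Delta^{-L}$ and
$\Delta^L$ for $L=3n|x|$, and swapping preserves these bounds. So one swap
costs $O(L^2n\log n)$ by \cite[Chapter~9]{E}. It costs the same to test one
of the $O(n^2)$ standard circles, by checking whether the braid commutes with
the full twist inside it. The total is $O(|x|^3n^9\log n)$, which also covers
Step (1).

The algorithm finds a circle whenever it answers ``reducible''. Repeating it
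on the inner and outer braids cuts a power of $x$ into periodic and
pseudo-Anosov pieces, still in cubic time for fixed $n$. Deleting, one at a
time, the circles whose removal leaves a periodic piece gives the canonical
reduction system \cite{BLM}.

\section{Proof of Theorem \ref{thm:main}}

Let $\mathcal C$ be a family of disjoint circles, none enclosing another, and
put
\[
P=\{g\in B_n: g^{-1}\mathcal C\text{ is standard}\}.
\]
The first lemma is due to Lee and Lee \cite{LL}. We prove it with Dehn
twists, in the spirit of Cumplido \cite{Cu}.

\begin{lem}\label{lem:lattice}
The set $P$ is closed under $\wedge$, $\vee$ and right multiplication by
$\Delta^{\pm1}$. Hence below any $g$ there is a greatest element $\dn g$ of
$P$. The map $\dn$ commutes with meets, with right multiplication by
$\Delta^{\pm1}$, and with left multiplication by braids preserving
$\mathcal C$.
\end{lem}

\begin{proof}
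Let $z$ be the product of the Dehn twists about $\mathcal C$. It suffices to
show that $g\in P$ if and only if $g\preceq zg$, since that condition has the
closure properties and the rest is formal.

If $g\in P$, then $g^{-1}zg$ is a product of positive full twists.
Conversely, suppose that $g^{-1}zg$ is positive. By linking numbers, two of
its strands cross exactly when they lie in the same circle. So the strands of
each circle are consecutive, and the braid is the juxtaposition of the
sub-braids that they form. These are full twists. Thus $g^{-1}zg$ is the
product of the twists about a standard family, which must be
$g^{-1}\mathcal C$.
\end{proof}

For the rest of this section $\mathcal C$ is a single circle $C$ around $r$
punctures. For $g,h\in P$, the $r$ strands of $a=g^{-1}h$ in this circle run
in a tube, and $a=\dot a\hat a$. Here $\dot a\in B_r$ is the braid inside the
tube, and in $\hat a$ these strands are parallel. The map $a\mapsto\dot a$
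respects products. If $a$ is positive, then so are $\dot a$ and $\hat a$, and
$\hat a\preceq a$.

In the next lemma we shift indices so that the tube consists of the strands
$1,\dots,r$ and $\sigma_0$ crosses strand $1$ with its left neighbour. The
same statement holds on the right, by symmetry.

\begin{lem}\label{lem:sweep}
Let $a\in B_r$ and $y\in B_n$ be positive, with $\omega(a)>r-2$. If
$\sigma_0\preceq ay$, then $\sigma_0\sigma_1\cdots\sigma_{r-1}\preceq y$.
\end{lem}

\begin{proof}
A positive word for $a$ contains $\sigma_1,\sigma_2,\dots,\sigma_{r-1}$ as a
subsequence. Otherwise, cutting just before the first $\sigma_1$, the next
$\sigma_2$, and so on, would divide it into at most $r-1$ words that each
omit a generator. Then (T1) and (T2) would give $\omega(a)\le r-2$.

Put $v_k=\sigma_0\cdots\sigma_{k-1}$. For $1\le j<r$ and $1\le k\le r$, the
braid relations give
\[
\sigma_j\vee v_k=\sigma_jv_k\quad(j\ne k),\qquad
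\sigma_k\vee v_k=\sigma_kv_{k+1}.
\]
So for positive $y'$, the relation $v_k\preceq\sigma_jy'$ implies
$v_k\preceq y'$, and it implies $v_{k+1}\preceq y'$ when $j=k$. Start from
$v_1\preceq ay$ and remove the letters of $a$ one by one. We end with
$v_r\preceq y$.
\end{proof}

\begin{pro}\label{pro:swap}
Let $w$ preserve $C$, with an inner braid that is not split. Suppose that
\begin{enumerate}
\item[(a)] the outer braid is trivial, or
\item[(b)] the inner braid has twist number $0$.
\end{enumerate}
Then $\gamma_T=1\wedge w\wedge\dots\wedge w^T$ lies in $P$ for all $T\ge n^3$.
Thus $\sw^T(w)$ preserves the standard circle $\gamma_T^{-1}C$.
\end{pro}

\begin{proof}
Put $s=\dn1$ and $q_t=\dn\gamma_t=s\wedge ws\wedge\dots\wedge w^ts$.

We claim that every positive word of length $t$ in $B_r$ is a subsequence of
a positive word for the inner braid of $q_t^{-1}w^is$, for some
$0\le i\le t$. This is clear for $t=0$. Since $q_{t+1}=q_t\wedge wq_t$, the
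braids $b=q_{t+1}^{-1}q_t$ and $c=q_{t+1}^{-1}wq_t$ are positive. The braid
$\dot b^{-1}\dot c$ is conjugate to the inner braid of $w$, so it is not
split. Hence each generator of $B_r$ occurs in $\dot b$ or in $\dot c$. As
\[
q_{t+1}^{-1}w^is=b\,(q_t^{-1}w^is),\qquad
q_{t+1}^{-1}w^{i+1}s=c\,(q_t^{-1}w^is),
\]
we can prefix any letter we wish. The claim follows.

Write $q=q_T$ and $a_i=q^{-1}w^is=a_0(s^{-1}ws)^i$ for $0\le i\le T$. Then
$\bigwedge_ia_i=1$. Apply the claim to the $r$-th power of the full twist in
$B_r$, whose length is $r^2(r-1)\le T$. By (T2), some $\dot a_i$ has twist
number at least $r$. In case (b), (T1) then gives
$\omega(\dot a_i)\ge r-1$ for \emph{every} $i$. In case (a), all the
$\hat a_i$ are equal.

Suppose that $q\ne\gamma_T$. Then $q\sigma\preceq\gamma_T$ for some generator
$\sigma$, and $q\sigma\notin P$ by the maximality of $q$. So $\sigma$ crosses
an end strand of the tube with its outer neighbour. Let $\hat\sigma$ be the
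permutation braid that takes this neighbour across the whole tube.

Consider any $i$ with $\omega(\dot a_i)>r-2$. We have
$\sigma\preceq q^{-1}w^i=\dot a_i(\hat a_is^{-1})$, and $\hat a_is^{-1}$ is
positive. Lemma~\ref{lem:sweep} gives $q\dot a_i\hat\sigma\preceq w^i$. The
left side lies in $P$, so it lies below $\dn w^i=q\dot a_i\hat a_i$. Thus
$\hat\sigma\preceq\hat a_i$. In either case we conclude that
$\hat\sigma\preceq\hat a_i\preceq a_i$ for all $i$. This contradicts
$\bigwedge_ia_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x$ be reducible and not periodic, and let $C$ be an innermost circle of
its canonical reduction system. If $C$ encloses $r$ punctures and its orbit
has $m$ circles, then $mr\le n$. The inner braid of $x^m$ is pseudo-Anosov or
periodic.

Suppose that it is pseudo-Anosov. By (T3) its twist number is $j/k$ with
$1\le k\le r$. Put $N=mk\le n$ and $u=\infty$. The inner braid of
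$w=\Delta^{-2j}x^N$ has twist number $0$. It is pseudo-Anosov, hence not
split. So Proposition~\ref{pro:swap}(b) applies.

Suppose that it is periodic. Then its $k$-th power is a power of the full
twist for some $1\le k\le r$. Put $N=mk\le n$, and let $u$ be a puncture
inside $C$. As a mapping class of the sphere, $x^N$ is supported in the disk
$E$ bounded by $C$ that does not contain $u$. So for some $j$ the braid
$w=\Delta^{-2j}(x^N)_u$ is supported in $E$, which is now the inside of $C$.
Its outer braid is trivial. If its inner braid were split, $w$ would fix an
arc across $E$ with punctures on both sides. Close this arc up by an arc
outside $E$ that also has punctures on both sides. The result would be a
circle that is preserved by $x^N$ and crosses $C$, which is impossible. So
Proposition~\ref{pro:swap}(a) applies.

In both cases $j$ is the twist number of a sub-braid of $(x^N)_u$. In the
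first case take the strands in $C$. In the second take all the strands, and
note that $w$ is split. This sub-braid lies between the $(-n|x|)$-th and the
$n|x|$-th powers of its half twist, so $|j|\le n|x|$ by (T1) and (T2).
Therefore Step (2) succeeds.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}

Proposition~\ref{pro:swap} will settle the case of a pseudo-Anosov inner
braid. For a trivial inner braid we use the idea from \cite[\S2]{GW} that
trapped punctures produce a forbidden invariant circle. We carry it out with
orderings of strands instead of curve diagrams.

Label the strands. Each braid $g$ orders the labels from left to right at its
end, and we call this the order \emph{at $g$}.

\begin{lem}\label{lem:bad}
Let $w$ be a pure braid, and let $C$ be a circle of its canonical reduction
system with trivial inner braid. Suppose that
$g_i\preceq g_{i+1}\preceq g_i\Delta$ for $i=0,1$ and that $g_i\preceq wg_i$
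for $i=0,1,2$. Suppose also that $g_0^{-1}C$ is standard, and that the
strands in $C$ have the same order at $g_0$ and $g_1$. Let $u<v$ be
consecutive among them, with $u<v$ at $g_2$ as well. Call any other strand
\emph{left} or \emph{right} according to its side of $u,v$ at $g_0$. Then
there is no pair $(a,b)\ne(u,v)$ such that
\begin{equation}\label{eq:bad}
\begin{gathered}
a\text{ is right or }a=u,\qquad b\text{ is left or }b=v,\\
u\le a<b\le v\text{ at }g_1,\qquad b<a\text{ at }g_2.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Choose $e\ge1$ with $wg_0\preceq g_0\Delta^e$. Put
$p_t=wg_0\wedge g_0\Delta^t$ for $0\le t\le e$, and extend by $p_{t+e}=wp_t$.
By Lemma~\ref{lem:lattice}, each $p_t^{-1}C$ is standard. Form a grid with
$p_{t,i}=p_t\vee g_i$ at \emph{time} $t\ge0$ in \emph{row} $i$. Since
$p_{t+1,i+1}\preceq p_{t,i}\Delta$, two strands cross at most once on either
way round a square. This gives the following rule.
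\begin{enumerate}
\item[(R)] If $a<b$ at $(t,i)$, and $b<a$ at $(t+1,i)$ or at $(t,i+1)$, then
$b<a$ at $(t+1,i+1)$.
\end{enumerate}
The braids $w^{-m}p_{t+me,i}=p_t\vee w^{-m}g_i$ decrease with $m$ and are
bounded below. Hence $p_{t+e,i}=wp_{t,i}$ for large $t$. Also
$g_i\preceq p_{t,i}\preceq w^mg_i$ for large $m$. The strands in $C$ have
linking number $0$ with each other, so they never cross along a row.

At time $t$, define left and right by row $0$. The \emph{window} is the set
of strands between $u$ and $v$ in row $1$. It contains no strand of $C$. Rule
(R) has two consequences.
\begin{enumerate}
\item A strand that changes side between times $t$ and $t+1$ is not in the
window at time $t+1$.
\item Consider the three classes left, $\{u,v\}$, right. When strands of
different classes cross in row $1$, the one from the earlier class moves
rightwards.
\end{enumerate}

Call a pair other than $(u,v)$ \emph{bad} at time $t$ if it satisfies
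\eqref{eq:bad} with $p_{t,i}$ in place of $g_i$. Let $(a,b)$ be bad. By (2)
and (R), at the next time we still have $a<b$ in row $1$ and $b<a$ in row
$2$. By (2), $a$ can leave the window only across $u$, and then (R) gives
$b<a<u$ in row $2$. Likewise, if $b$ leaves, then $v<b<a$ in row $2$. But
$u<v$ in row $2$. So a bad pair containing $u$ or $v$ stays bad, and any
other bad pair stays bad or gives rise to a bad pair $(u,b)$ or $(a,v)$.

Suppose that there is a bad pair at time $0$. Let $\mathcal B$ be the set of
bad pairs of the form $(u,b)$, if such a pair ever occurs. Failing that, use
those of the form $(a,v)$ if one ever occurs, and otherwise use all bad
pairs. This set only grows with time, so it is eventually constant and
nonempty. From now on $t$ is large. Let $W$ consist of the strands other than
$u,v$ that occur in $\mathcal B$. They stay in the window.

A left strand $c\notin W$ can cross $b\in W$ in row $1$ only rightwards.
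Indeed, suppose that it crosses leftwards. By (2), $b$ is left, so some
$(a,b)$ lies in $\mathcal B$, and $c$ does not cross $a$. After the crossing
we have $a<c<b$ in row $1$, and $c<b<a$ in row $2$ by (R). So $(a,c)$ lies in
$\mathcal B$, contrary to $c\notin W$. Similarly, a right strand outside $W$
crosses $W$ only leftwards.

One period of row $1$ is a positive diagram of a conjugate of $w$. Say that
at a positive crossing the strand moving rightwards passes behind. In the
strip between $u$ and $v$, draw $W\cup\{u,v\}$ in a middle layer, the other
left strands behind it, and the other right strands in front. This is
consistent by (1), (2) and the last paragraph. The middle layer is then a
tube containing exactly $W\cup\{u,v\}$, in which $v$ crosses nothing. So $w$
preserves a circle enclosing exactly $W\cup\{u\}$. It contains $u$, misses
$v$, and contains a puncture outside $C$. Hence it crosses $C$, a
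contradiction.
\end{proof}

\begin{pro}\label{pro:trivial}
Let $w$ be a positive pure braid. Let $\mathcal C$ be an unnested family of
circles in its canonical reduction system, all with trivial inner braids.
Then $s=\dn1$ satisfies $s^{-1}\preceq\Delta$.
\end{pro}

\begin{proof}
Put $g_i=s\Delta^i\wedge1$, so that $g_0=s$. Applying $\dn$ to $1\preceq w$
gives $s\preceq ws$, and hence $g_i\preceq wg_i$. The braids
$d_1=g_0^{-1}g_1$ and $d_2=g_1^{-1}g_2$ are the first two weighted factors of
$s^{-1}$. Suppose that $d_2\neq1$.

At $g_0$, divide the strands into \emph{blocks}, one for each circle of
$\mathcal C$ and one for each remaining strand. By the maximality of $s$, no
two strands of a block cross in $d_1$, and no two consecutive blocks cross
completely in $d_1$.

Take strands $a<b$, adjacent at $g_1$, that cross in $d_2$. They also cross
in $d_1$, so the block of $b$ precedes that of $a$. Run through the blocks
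from that of $b$ to that of $a$, and compare them at $g_1$ with the gap
between $a$ and $b$. If each lay on one side of the gap, two consecutive
blocks would have crossed completely. So one of them has consecutive strands
$u<v$ on opposite sides of the gap, and $(a,b)$ satisfies \eqref{eq:bad}. By
Lemma~\ref{lem:bad}, we must have $v<u$ at $g_2$.

We now use the mirror image of that lemma. It holds with $\preceq$ reversed
and $\Delta^{-1},w^{-1}$ in place of $\Delta,w$, because
$\sigma_i\mapsto\sigma_i^{-1}$ is an automorphism that reverses $\preceq$.
Let $\delta$ be the product of the half twists on the blocks, and consider
\[
g_0'=s\delta^{-1}\Delta^2\ \succeq\ g_1'=g_1\Delta\ \succeq\ g_2 .
\]
Both quotients are permutation braids, since $d_1\preceq\delta^{-1}\Delta$.
Each of the three braids $g$ satisfies $g\preceq wg$, since $\delta$ commutes
with $s^{-1}ws$. The order at $g_0'$ is that at $g_0$ with each block
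reversed, and the order at $g_1'$ is the reverse of that at $g_1$. So the
mirrored lemma applies with $u$ and $v$ exchanged.

At $g_1$ there is a strand between $u$ and $v$. So from $u$ to $v$ we meet
adjacent strands $b'<a'$, other than the pair $u,v$, such that $b'$ is left
or equal to $u$, and $a'$ is right or equal to $v$. They do not cross in
$d_1$, hence not in $d_2$. Thus $v\le a'<b'\le u$ at $g_1'$ and $b'<a'$ at
$g_2$. The mirrored lemma forbids this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\inf x=p$ and $\ell(x)=k\ge1$. The weighted form of a power of $x$ is
obtained by concatenation. So the powers of $x$ are rigid, and $x$ is not
periodic. Let $C$ be an innermost circle of the canonical reduction system,
with an orbit $\mathcal C$ of $m$ circles.

Suppose that the inner braid of $x^m$ is pseudo-Anosov, and take
$w=\Delta^{-2j}x^N$ as in Section~3. On a rigid braid, the swap merely
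rotates the weighted factors, up to $\tau$. So $\sw^T(w)=w$ for some
$T\ge n^3$. By \eqref{eq:swap} and Proposition~\ref{pro:swap},
$C'=\gamma_T^{-1}C$ is a standard circle in the canonical reduction system of
$x$, and $x^m$ preserves it. For $0\le i\le m$ we have
$x^i\Delta^{(m-i)p}=x^m\wedge\Delta^{mp+ik}$. Lemma~\ref{lem:lattice},
applied to $C'$, shows that each $x^{-i}C'$ is standard. We take $t=1$.

Suppose that the inner braid is periodic, and let $s=\dn1$ for the family
$\mathcal C$. A conjugate $g^{-1}xg$ is rigid with infimum $p$ and supremum
$p+k$ exactly when
\[
xg\Delta^{-p}\wedge x^{-1}g\Delta^{p+k}=g .
\]
This holds for $g=1$, and applying $\dn$ shows that it holds for $g=s$.

Choose an even $N>0$ such that $x^N$ is pure and its inner braids are powers
of the full twist. The braids $x^N\Delta^{-Np}$ and $x^{-N}\Delta^{N(p+k)}$
are positive and pure. Their conjugates by $s$ have meet $1$, because
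$s^{-1}x^Ns$ is rigid. So one of the two has trivial inner braid in $C$. It
commutes with $x$, so the same holds in every circle of $\mathcal C$. By
Proposition~\ref{pro:trivial}, $t=s\Delta$ is a permutation braid. The braid
$t^{-1}xt$ is rigid and $t^{-1}\mathcal C$ is standard.
\end{proof}

\section{Proof of Proposition \ref{pro:false}}

The braid $x$ is conjugate to
$(\sigma_2^2\sigma_4^{p-2})(\sigma_1^p\sigma_3^2)$. This is a product of two
positive multitwists whose circles together fill the sphere. Thurston's
construction \cite[\S6]{T} represents it by a matrix of trace $2-\mu$, where
$\mu$ is the leading eigenvalue of the weighted intersection matrix. A
diagonal entry gives $\mu\ge2p>4$, so $x$ is pseudo-Anosov.

We compute weighted forms by stacking letters, as for Cartier--Foata normal
forms. Put $h_0=0$ and $h_m=\max\{m(p-2),\,(m-1)p+1\}$ for $m\ge1$. In the
infinite word $xxx\cdots$, give the letters of the $m$-th copy these heights:
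\[
\begin{array}{ll}
\text{first }\sigma_2: & (m-1)p+1,\\
\sigma_1^p: & (m-1)p+1,\ \dots,\ mp,\\
\sigma_4^{p-2}: & h_{m-1}+1,\ \dots,\ h_{m-1}+p-2,\\
\sigma_3^2: & h_m,\ h_m+1,\\
\text{last }\sigma_2: & mp.
\end{array}
\]
Heights increase weakly between non-commuting letters and strictly between
equal letters. So commutations sort the word into $f_1f_2\cdots$, where $f_j$
consists of the letters of height $j$. Each $f_j$ uses a generator at most
once, so it is a permutation braid other than $\Delta$.

Above height $1$, the first letter of a run of equal letters has the same
height as an earlier letter that does not commute with it. Thus a letter that
can start $f_{j+1}$ continues a run, and the previous letter of that run can
end $f_j$. Hence $f_jf_{j+1}$ is weighted. The same argument applied to the
finite word $x^K$ gives $\inf x^K=0$ and $\sup x^K=Kp$ for all $K\ge1$.
Conjugation by a fixed braid changes these numbers by a bounded amount, so
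$x^K\in SSS(x^K)$ for all $K\ge1$.

Put $F_N=f_1\cdots f_N$. Each letter is higher than the corresponding letter
of the previous copy. So $F_{N+1}\preceq x^KF_N$, and $x^KF_N$ is a prefix of
a power of $x$. By induction, $\mathbf c^N(x^K)=F_N^{-1}x^KF_N$, and its
first factor is $f_{N+1}$. If this braid is rigid, further cycling rotates
its $Kp$ factors, so $f_{j+Kp}=f_j$ for all $j>N$.

Take $y=x^M$ and $K=LM\le2D^3=2000$, and put $m=p/2-K-1$. Since $h_i=i(p-2)$
for $i<p/2$, we have
\[
h_{m+K}+1\ <\ h_m+Kp=h_{m+K}+2K\ <\ h_{m+K+1}.
\]
So $\sigma_3$ occurs in $f_{h_m}$ but not in $f_{h_m+Kp}$. Therefore
$\mathbf c^N(y^L)$ is not rigid for any $N<h_m$. Finally,
$h_m>4\cdot10^{11}$, whereas $5!\,\ell(x)LM\le2.4\cdot10^{11}$. \qed

\end{document}
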